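\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\M}{\mathbb M}
\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ep}{\varepsilon}

\title[The graded classification of polycephaly graphs]{The graded Grothendieck group and\\ polycephaly graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hazrat's theorem states that the pointed ordered graded $K_0$-group is a complete invariant for Leavitt path algebras of polycephaly graphs. We derive it from the defining relations and linear algebra, treating sinks, cycles and roses together. The proof lifts every isomorphism of the invariants to a graded algebra isomorphism. It also covers roses with a composite number of petals, where the original argument has a gap.
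\end{abstract}

\maketitle

\section{Introduction}

Leavitt's algebra $\LL_n$ over a field $K$ \cite{leavitt} has generators $c_1,\dots,c_n,c_1^*,\dots,c_n^*$ and relations
\begin{equation}\label{rel}
c_i^*c_j=\delta_{ij},\qquad \sum_{i=1}^n c_ic_i^*=1 .
\end{equation}
If each $c_i$ has degree one, these relations split the module $\LL_n$ into $n$ shifted copies $c_i\LL_n$ of itself. The Leavitt path algebra $\LL(E)$ of a graph \cite{aap05,amp} has one such splitting for each vertex that emits edges, and the graded Grothendieck group $K_0^{\gr}$ records them.

Guided by Elliott's classification of AF algebras, Hazrat \cite{hazrat} conjectured that the ordered $\Z[x,x^{-1}]$-module $K_0^{\gr}(\LL(E))$, together with the class $[\LL(E)]$, determines $\LL(E)$ up to graded isomorphism. The main theorem of that paper, \cite[Theorem~4.8]{hazrat}, confirms this for \emph{polycephaly graphs}, in which a finite acyclic graph feeds into sinks, cycles and roses that have no exits. Later work treats graphs whose cycles have no exits \cite{hazvas} or are disjoint \cite{vasdisj}, which excludes roses. For general classes of finite graphs there are weaker conclusions: an isomorphism up to a twist \cite{arapardo}, or a lifting of maps to homomorphisms \cite{arnone,vasfull}. See \cite{survey} for a survey. Bilich and Dor-On \cite{bilich} have recently shown that the conjecture fails for finite graphs in general.

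The original proof, which is the only one we know for all polycephaly graphs, has many ingredients. It computes $K_0^{\gr}$ by graded Morita theory, Dade's theorem and an inductive limit. It separates the three kinds of heads, and then analyses the matrix of the given isomorphism. Sinks and cycles are settled by a graded version of Elliott's theorem for matricial algebras, and roses by cancellation over unit-regular rings.

We give a proof that uses none of these. Its basis is one observation (Lemma~\ref{scalar}): after the generators of two modules have been split often enough, a graded homomorphism between them becomes a matrix of scalars. This describes all finitely generated graded projective modules at once (Theorem~\ref{k0}). Given an isomorphism of invariants, we then build a module over the second algebra whose class is that of the regular module and whose endomorphism ring is the first algebra (Theorem~\ref{main}). Beyond the definitions, the only fact we quote is that the vertices of $E$ are nonzero in $\LL(E)$.

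Several ingredients are known, and are reproved here in a few lines each. The decomposition in Lemma~\ref{heads} is Hazrat's \cite[\S4]{hazstr}, and passing from modules to endomorphism rings is how he treats roses in \cite{hazrat}. Lemma~\ref{unique} is a case of the graded uniqueness theorem \cite{tomforde}. Lemma~\ref{absorb} goes back to Paschke and Salinas \cite{ps} and to Abrams and \'Anh \cite{aa}; its graded form is in \cite[Proposition~6.3]{aap}. The statement of Theorem~\ref{k0} is a case of \cite[\S5]{ahls}, and the splitting in its proof is a module version of the usual matricial filtration of $\LL(E)_0$ \cite{amp}. What is new is the short route to the classification. It also repairs a step of the original proof that is valid only when the number of petals is prime (Remark~\ref{gap}).

\section{The graded Grothendieck group}

Throughout, $K$ is a field and $\N$ contains $0$. Algebras are unital $\Z$-graded $K$-algebras, modules are graded right modules, and graded homomorphisms have degree zero.

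\subsection{Graded modules}
The shift $P(d)$ of a module $P$ is given by $P(d)_k=P_{k+d}$. A finitely generated graded projective $A$-module is a graded direct summand of some $A(d_1)\oplus\dots\oplus A(d_k)$. The graded isomorphism classes of these modules form a monoid $\V^{\gr}(A)$, with group completion $K_0^{\gr}(A)$. This group is a $\Z[x,x^{-1}]$-module via $x[P]=[P(1)]$, and its positive cone is the image of $\V^{\gr}(A)$. As in \cite[\S1]{hazrat}, an \emph{order isomorphism} is a $\Z[x,x^{-1}]$-module isomorphism $\phi$ such that $\phi$ and $\phi^{-1}$ preserve the cones.

\subsection{Graded matrix rings}
For $f=x^{d_1}+\dots+x^{d_k}\in\N[x,x^{-1}]$ put
\[
f\cdot P=P(d_1)\oplus\dots\oplus P(d_k),
\]
so that $[f\cdot P]=f[P]$. For $f\ne0$ and an algebra $S$, let $\M_f(S)$ be the algebra of $k\times k$ matrices over $S$, graded by $\deg(se_{ij})=\deg s+d_j-d_i$. For a constant $f=a$, this is $\M_a(S)$ graded entrywise. Writing maps and matrices in blocks gives, for finitely generated $P$,
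\begin{equation}\label{blocks}
\End_A(f\cdot P)\cong_{\gr}\M_f(\End_AP),\quad
\M_{fg}(S)\cong_{\gr}\M_f(\M_g(S)),\quad
\M_{x^d}(S)=S .
\end{equation}
For idempotents $v,w\in A_0$ we identify $\Hom_A(wA,vA)$ with $vAw$.

\subsection{Leavitt families}
Let $n\ge0$ and $l\ge1$. An \emph{$(n,l)$-family} in an algebra consists of elements $c_1,\dots,c_n$ of degree $l$ and $c_1^*,\dots,c_n^*$ of degree $-l$ satisfying~\eqref{rel}. For $n=0$ it is empty and no relation is imposed. Let $R_{n,l}$ be the universal algebra generated by an $(n,l)$-family. Thus $R_{0,l}=K$, $R_{1,l}=K[t,t^{-1}]$ with $\deg t=l$, and $R_{n,1}=\LL_n$.

A \emph{word} is a possibly empty product $\alpha=c_{i_1}\cdots c_{i_k}$, and $\alpha^*=c_{i_k}^*\cdots c_{i_1}^*$. The algebra generated by the family is spanned by the elements $\beta\gamma^*$ with $\beta,\gamma$ words. By~\eqref{rel},
\begin{equation}\label{cancel}
\beta\gamma^*\alpha\ \text{ is zero or a word whenever }\deg\alpha\ge\deg\gamma .
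\end{equation}

\begin{lemma}\label{unique}
A nonzero algebra generated by an $(n,l)$-family is graded isomorphic to $R_{n,l}$.
\end{lemma}

\begin{proof}
The case $n=0$ is clear, so let $n\ge1$. The algebra is $R_{n,l}/I$ for a proper graded ideal $I$. Let $r\in I$ be homogeneous, and let $m$ be a large multiple of $l$. For each word $\alpha$ of degree $m$, \eqref{cancel} gives $r\alpha=\sum_\eta\lambda_\eta\eta$, where $\lambda_\eta\in K$ and the $\eta$ are distinct words of one degree. Then $\lambda_\eta 1=\eta^*r\alpha\in I$, so every $\lambda_\eta$ vanishes. Hence $r=\sum_{\deg\alpha=m}r\alpha\alpha^*=0$.
\end{proof}

\begin{lemma}\label{absorb}
If $n\ge1$ and $a\ge1$ divides a power of $n$, then $\M_a(R_{n,l})\cong_{\gr}R_{n,l}$.
\end{lemma}

\begin{proof}
By \eqref{blocks} we may treat one prime factor of $a$ at a time, so assume $n=ab$. Index the generators of $R_{n,l}$ as $c_{ij}$ with $1\le i\le a$ and $1\le j\le b$, and put
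\[
t_{ij}=\sum_{k=1}^a c_{kj}e_{ik},\qquad t_{ij}^*=\sum_{k=1}^a c_{kj}^*e_{ki}.
\]
The relations \eqref{rel} give
\[
t_{ij}^*t_{i'j'}=\delta_{ii'}\delta_{jj'}1,\qquad \sum_{j=1}^b t_{ij}t_{i'j}^*=e_{ii'} .
\]
So these matrices form an $(n,l)$-family, and the algebra they generate contains all matrix units. It therefore contains $c_{kj}e_{pq}=e_{pi}t_{ij}e_{kq}$ and $c_{kj}^*e_{pq}=e_{pk}t_{ij}^*e_{iq}$, and is all of $\M_a(R_{n,l})$. Now apply Lemma~\ref{unique}.
\end{proof}

\section{Leavitt path algebras}

Let $E=(E^0,E^1,r,s)$ be a finite graph. The algebra $\LL(E)$ is generated over $K$ by orthogonal idempotents $v\in E^0$ of degree $0$ with sum $1$, the edges $e\in E^1$ of degree $1$, and elements $e^*$ of degree $-1$. The relations are
\begin{gather*}
s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*e'=\delta_{ee'}r(e),\\
v=\sum_{s(e)=v}ee^*\quad\text{if $v$ is not a sink.}
\end{gather*}
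Vertices count as paths of length $0$, and $|p|$ is the length of a path $p$. The relations show that $p^*q=0$ unless one of the paths $p,q$ is an initial segment of the other, and that $\LL(E)$ is spanned by the $pq^*$ with $r(p)=r(q)$. Every vertex is nonzero in $\LL(E)$ \cite[Lemma~1.5]{goodearl}.

\subsection{Polycephaly graphs}

\begin{deff}
A finite graph is \emph{polycephaly} if each of its cycles either has no exit or is a loop at a vertex that emits only loops. Its \emph{heads} are the sinks, the cycles without exits, and the \emph{roses}, that is, the vertices that emit at least two loops and no other edges, taken with these loops.
\end{deff}

This includes all the graphs of \cite[Definition~3.6]{hazrat}. We do not require connectedness.

The heads are disjoint, and no edge leaves a head. Choose one vertex in each head, and let $H$ be the set of these vertices. For $v\in H$, let $C_v$ be the set of cycles based at $v$, let $n_v$ be their number, and let $l_v$ be their common length, with $l_v=1$ for a sink. Thus $(n_v,l_v)$ is $(0,1)$ for a sink, $(1,l)$ for a cycle of length $l$, and $(n,1)$ for a rose with $n$ petals. A \emph{word at $v$} is a product of members of $C_v$, that is, a path from $v$ to $v$.

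Let $\Pi$ be the set of paths that end in $H$ and have no edge with source in $H$. Every cycle meets $H$, so these paths have no repeated vertex and $\Pi$ is finite. It contains the trivial paths $v\in H$. Put
\[
f_v=\sum_{p\in\Pi,\ r(p)=v}x^{-|p|}\qquad(v\in H).
\]

\begin{lemma}\label{heads}
Let $E$ be a polycephaly graph and $A=\LL(E)$.
\begin{enumerate}[\upshape(1)]
\item If $v,w\in H$ are distinct, then $vAw=0$. The algebra $vAv$ is generated by the $(n_v,l_v)$-family $\{c,c^*\mid c\in C_v\}$, and so $vAv\cong_{\gr}R_{n_v,l_v}$.
\item $A=\bigoplus_{p\in\Pi}pA\cong_{\gr}\bigoplus_{v\in H}f_v\cdot vA$ as $A$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $vAw$ is spanned by the $pq^*$ with $s(p)=v$, $s(q)=w$ and $r(p)=r(q)$. Such paths exist only if $v=w$, since no edge leaves a head. If $r(p)\ne v$, the head is a cycle without exits. Each edge $e$ on it satisfies $ee^*=s(e)$, so $pq^*=(p\rho)(q\rho)^*$ for a path $\rho$ from $r(p)$ to $v$. Hence $vAv$ is spanned by the $\beta\gamma^*$ with $\beta,\gamma$ words at $v$. For a cycle $c$ without exits we have $c^*c=v=cc^*$, and for a rose \eqref{rel} is among the defining relations. Since $v\neq0$, Lemma~\ref{unique} applies.

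(2) Start from $1=\sum_{u\in E^0}u$. Whenever a term $pp^*$ has $r(p)\notin H$, replace it by $\sum_{s(e)=r(p)}(pe)(pe)^*$. This is allowed because all sinks lie in $H$. The process stops because every cycle meets $H$, and it gives $1=\sum_{p\in\Pi}pp^*$. No member of $\Pi$ is an initial segment of another, so $p^*q=\delta_{pq}r(p)$ for $p,q\in\Pi$. Thus $A=\bigoplus_p pA$, and left multiplication by $p$ is a graded isomorphism $r(p)A(-|p|)\to pA$.
\end{proof}

\section{Graded $K_0$ of polycephaly graphs}

Keep $E$, $H$ and $A=\LL(E)$ as above. For $v\in H$ define the ring
\[
\Lambda_v=\begin{cases}\Z[x,x^{-1}]&\text{if $v$ is a sink,}\\
\Z[x,x^{-1}]/(x^{l_v}-n_v)&\text{otherwise,}\end{cases}
\]
and let $\Lambda_v^+$ be the image of $\N[x,x^{-1}]$ in it. Put $\Lambda_E=\bigoplus_{v\in H}\Lambda_v\ep_v$, with formal generators $\ep_v$, and $\Lambda_E^+=\bigoplus_{v\in H}\Lambda_v^+\ep_v$.

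\subsection{Frames}
A \emph{frame} of an $A$-module $P$ is a finite set $Y$ of homogeneous elements with the following two properties. Each $y\in Y$ has a \emph{label} $v_y\in H$ with $yv_y=y$, and each element of $P$ is uniquely of the form $\sum_y ya_y$ with $a_y\in v_yA$. A frame thus amounts to a graded isomorphism $\bigoplus_y v_yA(-\deg y)\to P$. For example, $\Pi$ is a frame of $A$. The \emph{weight} of $Y$ is
\[
\wt(Y)=\sum_{y\in Y}x^{-\deg y}\ep_{v_y}\in\Lambda_E^+ .
\]
A frame is linearly independent over $K$, and we write $KY$ for its span. Its members of degree $d$ and label $v$ form a basis of $(KY)_d\,v$. Two operations turn a frame into a frame of the same weight.
\begin{enumerate}[(a)]
\item Replace the members of degree $d$ and label $v$ by another basis of $(KY)_d\,v$.
\item If $v=v_y$ is not a sink, replace $y$ by the elements $yc$ with $c\in C_v$. This works because $vA=\bigoplus_{c\in C_v}cA$, and $1=n_vx^{-l_v}$ in $\Lambda_v$.
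\end{enumerate}
Let $N$ be at least the degree of every member of $Y$. Apply (b) repeatedly to members of degree less than $N$, as long as possible, and call the resulting frame $Y_N$. It consists of the members of $Y$ labelled by sinks, together with all products
\[
y\alpha\qquad\big(y\in Y,\ v_y\text{ not a sink},\ \alpha\text{ a word at }v_y,\ N\le\deg(y\alpha)<N+l_{v_y}\big).
\]

\begin{lemma}\label{scalar}
Let $h:P\to Q$ be a graded homomorphism of modules with frames $Y$ and $Z$. Then $h(KY_N)\subseteq KZ_N$ for all large $N$.
\end{lemma}

\begin{proof}
Let $y\in Y$ have label $v$. Since $h(y)=h(y)v$, Lemma~\ref{heads}(1) shows that $h(y)$ is a $K$-linear combination of elements $z\beta\gamma^*$ of degree $\deg y$, where $z\in Z$ has label $v$ and $\beta,\gamma$ are words at $v$. If $v$ is a sink, these elements are members of $Z_N$. Otherwise let $y\alpha\in Y_N$. Then $\deg\alpha\ge N-\deg y$, which for large $N$ exceeds the degrees of the finitely many $\gamma$. By \eqref{cancel}, $h(y\alpha)=h(y)\alpha$ is a $K$-linear combination of elements $z\eta$, with $\eta$ a word at $v$ and $\deg(z\eta)=\deg(y\alpha)$. These lie in $Z_N$.
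\end{proof}

\begin{theorem}\label{k0}
Every finitely generated graded projective $A$-module has a frame, and the weight defines an isomorphism $\V^{\gr}(A)\cong\Lambda_E^+$. Consequently $K_0^{\gr}(A)\cong\Lambda_E$ as ordered $\Z[x,x^{-1}]$-modules, with $[vA]\mapsto\ep_v$, and modules with the same class in $K_0^{\gr}(A)$ are graded isomorphic.
\end{theorem}

\begin{proof}
Such a module $P$ is the image of a graded idempotent endomorphism $h$ of a finite sum of shifts of $A$. This sum has a frame $Y$ by Lemma~\ref{heads}(2). For large $N$, Lemma~\ref{scalar} shows that $h$ preserves $KY_N$, and hence each vector space $(KY_N)_d\,v$. Choose a basis of eigenvectors of $h$ in each of them. By (a) we obtain a frame in which every member is fixed or killed by $h$. The fixed members form a frame of $P$.

Let $Y$ and $Z$ be two frames of $P$. Applying Lemma~\ref{scalar} to the identity map in both directions gives $KY_N=KZ_N$ for large $N$. So $Y_N$ and $Z_N$ have equally many members of each degree and label, and $\wt(Y)=\wt(Z)$. The weight is therefore well defined on $\V^{\gr}(A)$. It is additive, commutes with $x$ and sends $[vA]$ to $\ep_v$, so it maps onto $\Lambda_E^+$.

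Finally, let $P$ and $Q$ have frames $Y$ and $Z$ of equal weight, so that $\wt(Y_N)=\wt(Z_N)$. If $v$ is a sink, all powers of $x$ are $\Z$-linearly independent in $\Lambda_v$. If not, the powers $x^{-d}$ with $N\le d<N+l_v$ are independent, because a nonzero multiple of $x^{l_v}-n_v$ has two exponents at least $l_v$ apart. Hence $Y_N$ and $Z_N$ have equally many members of each degree and label, and $P\cong_{\gr}Q$. The last assertion follows because $\Lambda_E^+$ is a submonoid that generates the group $\Lambda_E$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
Let $E$ and $F$ be polycephaly graphs. Then $\LL(E)\cong_{\gr}\LL(F)$ if and only if there is an order isomorphism
\[
\phi:K_0^{\gr}(\LL(E))\longrightarrow K_0^{\gr}(\LL(F))\quad\text{with}\quad\phi([\LL(E)])=[\LL(F)].
\]
Moreover, every such $\phi$ is induced by a graded $K$-algebra isomorphism.
\end{theorem}

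\begin{proof}
A graded ring isomorphism induces such a $\phi$ by functoriality. Conversely, let $\phi$ be given. Put $A=\LL(E)$ and $B=\LL(F)$, and identify their graded Grothendieck groups with $\Lambda_E$ and $\Lambda_F$ by Theorem~\ref{k0}. Evaluation at $x=\max(n_v,1)$ is a ring homomorphism $\tau_v:\Lambda_v\to\mathbb Q$, and it is positive on every nonempty sum of powers of $x$.

\smallskip
\emph{Step 1: $\phi$ matches the heads.}
Call a submonoid $I\subseteq\Lambda_E^+$ an \emph{ideal} if $xI=I$ and, for $\lambda,\mu\in\Lambda_E^+$, the condition $\lambda+\mu\in I$ implies $\lambda,\mu\in I$. The maps $\tau_v$ show that each $\Lambda_v^+\ep_v$ is a nonzero ideal. Any nonzero ideal contains some $x^d\ep_v$, and hence contains $\Lambda_v^+\ep_v$. So the $\Lambda_v^+\ep_v$ are exactly the minimal nonzero ideals, and there is a bijection $v\mapsto v'$ from the heads of $E$ to those of $F$ with
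\[
\phi(\Lambda_v^+\ep_v)=\Lambda_{v'}^+\ep_{v'} .
\]
The modules $\Lambda_v$ and $\Lambda_{v'}$ are then isomorphic, so they have the same annihilator. This annihilator is $0$ or $(x^{l_v}-n_v)$, and it determines $(n_v,l_v)$ because the units of $\Z[x,x^{-1}]$ are the $\pm x^d$. Therefore $\Lambda_v=\Lambda_{v'}$, and $vAv\cong_{\gr}v'Bv'$ by Lemma~\ref{heads}(1). Also $\phi(\ep_v)=u_v\ep_{v'}$ for a unit $u_v$ of $\Lambda_v$ with $u_v,u_v^{-1}\in\Lambda_v^+$.

\smallskip
\emph{Step 2: for each $v\in H$ there is a $B$-module $Q_v$ with}
\begin{equation}\label{Qv}
[Q_v]=\phi([vA])\qquad\text{and}\qquad\End_B(Q_v)\cong_{\gr}vAv .
\end{equation}
If $n_v\le1$, then $\tau_v$ counts the terms in a sum of powers of $x$. From $\tau_v(u_v)\tau_v(u_v^{-1})=1$ we get $u_v=x^d$ for some $d$, and we put $a=1$. If $n_v\ge2$, then $\Lambda_v=\Z[1/n_v]$ with $x=n_v$. The positive unit $u_v$ is then $ax^d$, where $a$ is a positive integer dividing a power of $n_v$. In both cases put $Q_v=(ax^d)\cdot v'B$. This module has class $u_v\ep_{v'}$, and by \eqref{blocks} and Lemma~\ref{absorb},
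\[
\End_B(Q_v)\cong_{\gr}\M_a(v'Bv')\cong_{\gr}v'Bv'\cong_{\gr}vAv .
\]

\smallskip
\emph{Step 3: endomorphism rings.}
Put $Q=\bigoplus_{v\in H}f_v\cdot Q_v$. By Lemma~\ref{heads}(2) and \eqref{Qv}, $[Q]=\phi([A])=[B]$. Hence $Q\cong_{\gr}B$ by Theorem~\ref{k0}. For distinct $v,w\in H$, Lemma~\ref{heads}(1) gives $\Hom_A(wA,vA)=0$ and $\Hom_B(Q_w,Q_v)=0$. So we have graded $K$-algebra isomorphisms
\[
A\cong\End_A\Big(\bigoplus_v f_v\cdot vA\Big)\cong\prod_v\M_{f_v}(vAv)
\cong\prod_v\M_{f_v}(\End_BQ_v)\cong\End_B(Q)\cong B .
\]
Let $\theta$ be their composite. Left multiplication by $v\in H$ projects $A=\bigoplus_{p\in\Pi}pA$ onto the summand $vA$. Its image in $\End_B(Q)$ is the projection onto the corresponding summand $Q_v$. Thus $[\theta(v)B]=[Q_v]=\phi([vA])$. The classes $[vA]$ generate $K_0^{\gr}(A)$ over $\Z[x,x^{-1}]$, so $\theta$ induces $\phi$.
\end{proof}

In particular we recover \cite[Corollary~4.9]{hazrat}: if $\LL(E)$ and $\LL(F)$ are isomorphic as graded rings, then they are isomorphic as graded $K$-algebras.

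\begin{remark}\label{gap}
In case (iii) of the proof of \cite[Theorem~4.8]{hazrat}, an entry of the matrix of $\phi$ is shown to be a positive unit of $\Z[1/n]$, and is then taken to be a power of $n$. This can fail when $n$ is composite. Let $E$ be the rose with four petals, and obtain $F$ by adding a source with four edges into the rose. The invariants are $(\Z[1/4],1)$ and $(\Z[1/4],2)$, and the only pointed isomorphism between them is multiplication by $2$. It is realised by the isomorphism $\LL_4\cong_{\gr}\M_2(\LL_4)$ of Lemma~\ref{absorb}. The statement of Hazrat's theorem is not affected.
\end{remark}

\subsection{Shifted matrix rings over Leavitt algebras}
The algebra written $\M_k(\LL_n)(\lambda_1,\dots,\lambda_k)$ in \cite{hazrat} is our $\M_f(\LL_n)$ with $f=\sum_i x^{-\lambda_i}$. The following criterion is \cite[Theorem~4.11]{hazrat} when $n$ is prime, and is due to Abrams \cite{abrams} when there are no shifts and $n=n'$.

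\begin{corollary}
Let $n,n'\ge2$, and let $f,g\in\N[x,x^{-1}]$ be nonzero. Then $\M_f(\LL_n)\cong_{\gr}\M_g(\LL_{n'})$ if and only if $n=n'$ and $g(n)/f(n)$ is a unit of $\Z[1/n]$.
\end{corollary}

\begin{proof}
Multiplying $f$ or $g$ by a power of $x$ changes neither condition, so assume that $m=f(n)$ and $m'=g(n')$ are integers. By Theorem~\ref{k0} for the rose, $\M_f(\LL_n)\cong_{\gr}\End(f\cdot\LL_n)$ depends only on $f(n)$. We may thus take $f=1+n(m-1)x^{-1}$. Then $\M_f(\LL_n)$ is the Leavitt path algebra of the rose with $n$ petals together with, if $m>1$, a source sending $n(m-1)$ edges into it. Its invariant is $(\Z[1/n],m)$, with $x$ acting as $n$. The same applies to $g$. Order isomorphisms $\Z[1/n]\to\Z[1/n']$ exist only for $n=n'$, and are then the multiplications by positive units. Now apply Theorem~\ref{main}.
\end{proof}

\end{document}
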